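# Dirty Bosons: The Exact Mott Boundary at Weak Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rare region arguments suggest that site disorder bounded by $\Delta$ moves each Mott boundary of the Bose–Hubbard model inwards by exactly $\Delta$. This conjecture is proved here for sufficiently weak, but finite, disorder, in every dimension and at every nonzero hopping for which the clean system is a Mott insulator. No expansion in the hopping is used. On superlattices the rule is shown to be false in general. It is replaced by an exact rule, which also covers random hopping, in which the optimal rare region carries a periodic pattern determined by the clean system.

## 1. Introduction

Almost four decades after the dirty boson problem was formulated [1], little of its phase diagram is known exactly. The problem concerns the ground state of repulsive bosons in a random potential. On a lattice three phases compete: the Mott insulator (MI), the Bose glass (BG) and the superfluid. The leading candidate for an exact result is the position of the MI–BG boundary. For hopping $J$ and independent site energies in $[-\Delta,\Delta]$, the upper and lower edges of a Mott lobe are expected to be

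$$\mu_\pm(J,\Delta)=\mu_\pm(J,0)\mp\Delta. \tag{1}$$

### 1.1. Some history

Equation (1) goes back to Refs. [1,2], and was put forward as exact by Weichman and Mukhopadhyay [3] and in Weichman's review [4]. Large droplets with nearly uniform extreme site energy show that the lobe shrinks by at least $\Delta$. For the converse, Ref. [4] assumes that adding a particle is cheapest when every site energy is minimal. However, an addition energy is a difference of two ground state energies. Each is monotone in the potential, but their difference need not be.

Pollet et al. [5] accordingly treated (1) as a conjecture. Gurarie et al. [6] argued from the theorem of inclusions that rare regions must control the transition, but this does not identify the best rare region. Rigorous treatments of the Mott phase, such as Ref. [7], require small hopping. The closest solved problem is that of one particle in a sign-indefinite alloy potential [8,9].

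Here (1) is proved for $\Delta\le\Delta_0(J)$, assuming only that the clean system has a charge gap. The monotonicity assumed in Ref. [4] is also shown to fail on a superlattice, so that any proof of (1) must use the uniformity of the lattice.

Two borrowed ideas enter. The first is path switching, familiar from random currents [10] and double dimers, and recently applied to the quantum XY model [11]. The second is the entropy method for harmonic functions [12].

### 1.2. Outline

The models are defined in Sec. 2 and the results stated in Sec. 3. In Sec. 4 a two-replica path integral is used to control the Mott background. In Sec. 5 the local structure of an added particle or hole is shown to be insensitive to weak disorder. Droplets and the counterexample are treated in Sec. 6, and Sec. 7 concludes.

## 2. Bose–Hubbard models on uniform and periodic lattices

On the torus $(\mathbb Z/L\mathbb Z)^d$, with graph distance $|x-y|$, consider

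$$H(u)=-\sum_{x,y}J_{xy}a_x^\dagger a_y+\sum_x\Big[v_xn_x+\frac V2n_x(n_x-1)\Big]+\sum_{x,y}u_{xy}a_x^\dagger a_y. \tag{2}$$

Here $V>0$, and $J_{xy}=J_{yx}$ is positive for nearest neighbors and zero otherwise. The *background* $(J,v)$ is periodic under a finite-index lattice $\Gamma\subset\mathbb Z^d$. It is *uniform* if $J_{xy}=J$ and $v$ is constant. The real symmetric perturbation $u_{xy}$ vanishes for $|x-y|>1$, and $\|u\|=\max|u_{xy}|$ is less than half the smallest hopping. Site disorder means that only $u_x=u_{xx}$ is nonzero.

The size $L$ runs through an infinite set with $L\mathbb Z^d\subset\Gamma$, and $N=n_0L^d$ with $n_0>0$. As in Ref. [4], the boundaries are the addition energies

$$\mu_\pm(u)=\pm[E_{N\pm1}(u)-E_N(u)].$$

The only assumption is that, for all these $L$,

$$\mu_+(0)-\mu_-(0)\ge2\gamma>0. \tag{3}$$

Positive constants $c,C,m$ are independent of $L$ and $u$.

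Particles (upper sign, $b_x=a_x^\dagger$) and holes (lower sign, $b_x=a_x$) are treated together. Vectors are viewed as functions of the occupation numbers. Let $\Omega$ and $\psi$ be the normalized ground states with $N$ and $N\pm1$ particles. Both are unique and strictly positive. For $|x-y|\le1$ define

$$f_x=\langle\psi,b_x\Omega\rangle,\qquad q_{xy}=\pm\big[\langle a_y^\dagger a_x\rangle_\psi-\langle a_y^\dagger a_x\rangle_\Omega\big],\qquad r_{xy}=\frac{q_{xy}}{f_xf_y}.$$

Then

$$d\mu_\pm=\sum_{x,y}q_{xy}\,du_{xy},\qquad \sum_xq_{xx}=1. \tag{4}$$

## 3. Phase boundaries

Arbitrarily weak disorder can localize the added particle, so neither $f$ nor $q$ stays relatively close to its clean value. The central result is that the local ratios do, even far out in the tails of $f$.

**Theorem 1.** *Assume (3). As $\|u\|\to0$,*

$$r_{xy}(u)-r_{xy}(0)\to0,\qquad \frac{f_y(u)}{f_x(u)}-\frac{f_y(0)}{f_x(0)}\to0,$$

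*uniformly in $L$, in the pattern $u$, and in $|x-y|\le1$.*

### 3.1. Uniform lattice

**Theorem 2.** *For a uniform background obeying (3) there is $\Delta_0>0$, independent of $L$, such that $\mu_\pm$ increase strictly with every site energy on the cube $|u_x|\le\Delta_0$. In particular,*

$$\mu_\pm(0)+\min_xu_x\le\mu_\pm(u)\le\mu_\pm(0)+\max_xu_x. \tag{5}$$

*Let the $u_x$ be independent and identically distributed, with support in $[-\Delta,\Delta]$ containing both endpoints, and let $\Delta\le\Delta_0$. Then almost surely $\mu_\pm(u)-\mu_\pm(0)\to\mp\Delta$ as $L\to\infty$, which is (1).*

### 3.2. Superlattices and random hopping

**Theorem 3.** *Assume (3). Let a periodic set of entries $u_{xy}=u_{yx}$ be independently random, with periodic laws supported as in Theorem 2. Suppose that on this set $L^d|q_{xy}(0)|\ge c$, with signs independent of $L$. Put $u^*_{xy}=\mp\Delta\,\mathrm{sgn}\,q_{xy}(0)$ there. For all sufficiently small $\Delta$, the pattern $u^*$ minimizes $\pm\mu_\pm$ over all realizations, and almost surely*

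$$\mu_\pm(u)-\mu_\pm(u^*)\to0\qquad(L\to\infty). \tag{6}$$

*For site disorder, uniformly in $L$,*

$$\mu_\pm(u^*)=\mu_\pm(0)\mp\Delta\sum_x|q_{xx}(0)|+o(\Delta). \tag{7}$$

*There are a square-lattice background and a sequence of sizes for which the sum in (7), for particles, exceeds $1+c$. For this background (1) fails at all small $\Delta$.*

For example, take a uniform lattice with both hopping and site disorder. Wherever $\partial\mu_\pm/\partial J$ stays away from zero, the boundary is the clean one at an extreme value of the hopping, shifted by $\mp\Delta$.

## 4. Path integral formulation and the Mott background

### 4.1. Two replicas

The Feynman–Kac expansion describes (2) by free world lines with nonnegative weights, multiplied by $e^{-VO}$. Here $O$ is the time spent on a common site, summed over pairs of particles. Lines begin at inserted creation operators and end at annihilation operators.

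Take two independent replicas, red and blue. Place Poisson marks at rate $V$ on every red–blue overlap. The joint interaction weight is now

$$V^{\#\mathrm{marks}}\,e^{-V(O_{rr}+O_{bb}+O_{rb})},$$

which does not depend on the colors.

At each mark cut both lines, join the two lower ends together, and join the two upper ends together. Orient red segments upward and blue ones downward. This produces oriented *curves*, which are closed or end at inserted operators. Exchanging the colors along one curve leaves one red and one blue segment on each side of every mark. This *switch* therefore preserves both admissibility and weight. It changes the colors of the operators at the two ends.

As a first application, create $N+1$ red and $N-1$ blue particles on one site of the empty lattice, and annihilate them there a time $t$ later. Some curve must join a red creation to a red annihilation. Switching it gives $Z_{N+1}(t)Z_{N-1}(t)\le C_NZ_N(t)^2$ for the corresponding amplitudes. Letting $t\to\infty$ shows that $E_N$ is convex in $N$.

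Hence $\Omega$ is the unique grand canonical ground state precisely for $\mu_-<\mu<\mu_+$. Also $\mu_\pm$ are bounded, since they lie between $E_1-E_0$ and $(E_{2N}-E_N)/N$.

### 4.2. Correlation inequalities

Fix $\mu$ at the center of the clean gap, and suppose that $\mu_-(u)<\mu<\mu_+(u)$. Brackets denote time-ordered averages for $H(u)-\mu\sum_xn_x$, obtained from the trace as $\beta\to\infty$. A semicolon denotes truncation. For space-time points $P,Q$ let $g(P,Q)=\langle a(Q)a^\dagger(P)\rangle$.

An insertion $a_y^\dagger a_x$ of either color can be viewed as a piece of world line, called a *link*. For $x=y$ it simply labels a point on a line. Checking the two possible colors of a link gives the following rule.

**Switching rule.** Let all operators other than links be red. Let $P$ precede $Q$ on one curve, each being an endpoint or a link. Break these links and switch the piece from $P$ to $Q$. The blue replica then contains $a^\dagger$ at $P$ and $a$ at $Q$, and the remaining operators are red. The map is one-to-one if $P$ or $Q$ is an endpoint, and at most two-to-one otherwise.

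At fixed $L$, the rule shows that curves meeting both a given time and the opposite point of the time circle have vanishing weight as $\beta\to\infty$. They are ignored below. There are five consequences.

*(a) Gaussian bound.* Let $M=\prod_i a(Q_i)a^\dagger(P_i)$. Switching the curve from $P_1$ and iterating gives

$$\langle M\rangle\le\sum_\pi\prod_ig(P_i,Q_{\pi(i)}). \tag{8}$$

*(b) Response.* The truncated average of $M$ with a link is the weight with a red link minus the weight with a blue one. Links on closed curves cancel by switching. The rule applied to the others gives

$$|\langle M;a_y^\dagger a_x(t)\rangle|\le\sum_ig\big(P_i,(x,t)\big)\,\big\langle M|_{P_i\to(y,t)}\big\rangle. \tag{9}$$

With a single open curve, switching from the link to $Q$ is a bijection. Its image consists of all configurations with red $a^\dagger(P),a_x(0)$ and blue $a_y^\dagger(0),a(Q)$. These have total weight $g(P,(x,0))\,g((y,0),Q)$. The link was red exactly when the curve attached to $a_x(0)$ leads to $P$.

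Put $P$ in the past and $Q$ in the future for a particle, and the reverse for a hole. Set $\sigma=+1$ if the curve attached to $a_x(0)$ leads to the past source, and $\sigma=-1$ otherwise. Sending both sources to infinite time gives

$$r_{xy}=\lim\mathbb E\,\sigma,\qquad\text{so that}\quad|r_{xy}|\le1. \tag{10}$$

Here $\mathbb E$ is the normalized average over the image.

*(c) Path length.* Let $\chi_{xy}=\int dt\,g((x,0),(y,t))$, and let $\mathsf J$ be the full hopping matrix. A curve from $x$ to $y$ contains at least $|x-y|$ jumps. Treating one of them as a link gives a relative of Simon's inequality [13],

$$|x-y|\,\chi_{xy}\le(\chi\mathsf J\chi)_{xy}. \tag{11}$$

*(d) Neutral gap.* For a bounded function $F$ of the occupations, let $D(t)$ be its red value minus its blue value at time $t$. The mean of $D(0)D(t)$ is $2\langle F(0);F(t)\rangle$. Switching all curves that meet time $0$ reverses this product, unless some curve meets both times.

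By the rule, that event has weight at most $2\sum g(P,Q)g(Q,P)\le C_Le^{-(\mu_+-\mu_-)t}$, the sum running over the two time slices. The vectors $F\Omega$ span the $N$-particle sector. Its gap is therefore at least $\mu_+-\mu_-$.

*(e) Domination.* In the $N\pm1$ sector define

$$K=H-E_{N\pm1},\qquad G_t(x,y)=\langle b_x\Omega,e^{-tK}b_y\Omega\rangle,\qquad\Phi[k]=\sum_yk_yb_y\Omega.$$

Place one source in the remote past and the other at $(x,t)$, and fix the red occupations just before time $0$. Follow the curve from $(x,t)$ until it first meets time $0$, and switch this piece. The fixed occupations are untouched. After cancelling a common factor of $\psi$ one obtains, pointwise,

$$e^{-tK}b_x\Omega\le\Phi[G_t(x,\cdot)],\qquad\psi\le\Phi[f]. \tag{12}$$

The second bound is the $t\to\infty$ limit of the first.

### 4.3. Stability and decay

Suppose $\mu$ is at least $\gamma/2$ from both $\mu_\pm(u)$. Since $a_x\Omega$ has nonnegative excitation energy,

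$$V\langle n_x(n_x-1)\rangle\le C\max_y\langle n_y\rangle.$$

Applied at the densest site, this bounds the density. Equation (8) then bounds its moments.

For a unit vector $k$, the excitation energies of the unnormalized vectors $\sum k_xa_x^\dagger\Omega$ and $\sum k_xa_x\Omega$ add up to a double commutator. This equals $k\cdot(-J+v+u-\mu+2V\langle n\rangle)k\le C$. It follows that the $\ell^2$ operator norms of $G_t$ and $\chi$ are bounded, that $g$ is uniformly Lipschitz away from equal times, and that

$$\sum_xf_x^2\le C. \tag{13}$$

Equations (4), (10) and (13) give $|d\mu_\pm|\le C\|du\|$. By continuity, the supposition above therefore holds for all small $\|u\|$. This paragraph and the preceding one use no lower bound on the hoppings.

Next let $X(\theta)$ be the norm of the matrix $e^{\theta|x-y|}\chi_{xy}$. Equation (11) gives $X'\le Ce^\theta X^2$, so $X$ stays bounded for small $\theta$. Thus $\chi$ decays exponentially. The Lipschitz bound gives $g\le C\sqrt{\chi_{xy}}$, and the gap gives decay in time. Combining these,

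$$g\big((x,0),(y,t)\big)\le Ce^{-m|x-y|-m|t|},\qquad G_t(x,y)\le C\min\{1,e^{Ct-m|x-y|}\}. \tag{14}$$

Finally, (8), (9) and (14) show that for a product $M$ of a fixed number of fields, located at sites $x_i$,

$$|\langle M\rangle_u-\langle M\rangle_{u'}|\le C\sum_i\sum_{y,z}e^{-m|x_i-y|}\,|u_{yz}-u'_{yz}|. \tag{15}$$

Correlations at fixed times are thus continuous in $u$, uniformly in $L$. The task is to extend this to the infinite-time quantity (10).

## 5. Local structure of particle and hole excitations

### 5.1. Overlap estimates

The equation of motion for $b_z$, taken between $\psi$ and $\Omega$, gives for any neighbor $y$ of $z$

$$cf_y\le Cf_z+V\langle\psi,n_zb_z\Omega\rangle\le C\sqrt{f_z\max f}.$$

The last step uses Cauchy–Schwarz and $\langle\Phi[f],n_z^2b_z\Omega\rangle\le C\max f$, which follows from (8) and (14). When $u$ is periodic, so is $f$, and finitely many iterations give $\min f\ge c\max f$. This applies in particular to $f^0=f(0)$.

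Fix a small $\theta_0\le m/4$, to be restricted once more in Sec. 5.4. Until the end of that subsection assume

$$f_y/f_x\le e^{\theta_0}f^0_y/f^0_x\quad\text{for all neighbors }x,y. \tag{16}$$

Then $f_y\le Ce^{\theta_0|x-y|}f_x$ for all $x,y$.

For a set $\mathcal A$ of $(N\pm1)$-particle configurations let $p_y(\mathcal A)=\|1_{\mathcal A}b_y\Omega\|^2$. The overlap $\langle b_y\Omega,1_{\mathcal A}b_z\Omega\rangle$ is at most $G_0(y,z)$, and also at most $C\sqrt{p_y(\mathcal A)}$. Hence for $k\ge0$,

$$\langle b_y\Omega,1_{\mathcal A}\Phi[k]\rangle\le C\,p_y(\mathcal A)^{1/4}\sum_ze^{-m|y-z|/2}k_z. \tag{17}$$

For $k=f$ the sum is at most $Cf_y$.

**Lemma 1.** *For each $\delta>0$ there are $s,c_\delta>0$ such that, if $|y-z|\le1$ and $p_y(\mathcal A),p_z(\mathcal B)\ge\delta$, then*

$$\langle1_{\mathcal B}b_z\Omega,e^{-sK}1_{\mathcal A}b_y\Omega\rangle\ge c_\delta.$$

*Proof.* Let $\mathcal A',\mathcal B'$ be the sets of $N$-particle configurations that $b_y,b_z$ map into $\mathcal A,\mathcal B$. Since $\langle n^2\rangle\le C$, both have probability at least $c\delta^2$ under $\Omega^2$.

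Consider the world lines of one replica on $[0,s]$, with $\Omega$ at both ends. By the neutral gap, $s$ can be fixed so that they start in $\mathcal A'$ and end in $\mathcal B'$ with probability at least $c\delta^4$.

Deleting a line only increases $e^{-VO}$. The mean number of lines with given ends is therefore at most $C_s$ times the free one-particle kernel. So one can fix a ball $B$ about $y$, and then a number $M_0$, such that at least half of this probability remains after imposing two conditions:

- every line starting at $y$ or ending at $z$ has both ends in $B$;
- the occupation of $B$, integrated over $[0,s]$, is at most $M_0$.

Inserting a line confined to $B$ with prescribed ends, and integrating over its shape, now multiplies the weight by at least a constant $c(B,M_0,s)$.

For a particle, insert a line $y\to z$. For a hole, delete a line $y\to z$ if there is one. Otherwise delete two lines $y\to y'$ and $z'\to z$, and insert $z'\to y'$. The resulting configurations contribute to the required matrix element. The overcounting is bounded, because the deleted lines have bounded total free weight and at most $1+M_0/s$ lines are confined to $B$. ∎

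Apply the lemma to $\mathcal A=\{\psi\ge cf_yb_y\Omega\}$, with $c$ small. By (12) and (17),

$$f_y=\langle b_y\Omega,\psi\rangle\le\tfrac12f_y+Cp_y(\mathcal A)^{1/4}f_y,$$

so $p_y(\mathcal A)\ge\delta_0>0$. Since $\psi=e^{-sK}\psi$, every $\mathcal B$ with $p_y(\mathcal B)\ge\delta$ obeys $\langle1_{\mathcal B}b_y\Omega,\psi\rangle\ge c_\delta f_y$. For $\mathcal B=\{\psi<\kappa\Phi[f]\}$ the left side is at most $C\kappa f_y$. Hence for each $\delta$ there is $\kappa>0$ with

$$p_y(\psi<\kappa\Phi[f])\le\delta\quad\text{for all }y. \tag{18}$$

Now $f_x=\langle e^{-tK}b_x\Omega,\psi\rangle$ and $(G_tf)_x=\langle e^{-tK}b_x\Omega,\Phi[f]\rangle$. By (12) and (17), for small $\delta$ the set in (18) carries at most half of the second overlap. Therefore

$$f\le G_tf\le C_1f\quad\text{for all }t\ge0. \tag{19}$$

### 5.2. Local equilibrium

From now on consider a sequence of systems, indexed by $j$, with $L_j\to\infty$ and $\|u_j\|\to0$, all obeying (16). Call it *subexponential* if for each $\theta>0$ there is $C_\theta$ such that, for large $j$,

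$$f_y\le C_\theta e^{\theta|x-y|}f_x\quad\text{for all }x,y. \tag{20}$$

Introduce the time average $A_\tau=\tau^{-1}\int_\tau^{2\tau}e^{-sK}ds$, and let $\bar G_\tau$ be the same average of $G_s$. Introduce also a partition of unity and its weights,

$$\pi_y=\frac{f_yb_y\Omega}{\Phi[f]},\qquad\nu_y=\langle\psi,\pi_y\psi\rangle.$$

By (12), $\pi_y\psi\le f_yb_y\Omega$ and $\nu_y\le f_y^2$.

The next lemma says that a locally injected particle relaxes to a slowly varying multiple of $\psi$.

**Lemma 2.** *Let the sequence be subexponential, and fix $T\ge0$. For $0\le\xi\le e^{-TK}b_x\Omega$ put $h_y=\langle b_y\Omega,A_\tau\xi\rangle/f_y$. There are numbers $\epsilon_\tau\to0$ such that, for each $\tau$ and all large $j$, uniformly in $x$ and $\xi$,*

$$\sum_{|y-z|=1}f_y^2|h_y-h_z|\le\epsilon_\tau f_x,\qquad\Big|\langle\psi,\xi\rangle-\sum_yh_y\nu_y\Big|\le\epsilon_\tau f_x. \tag{21}$$

*Proof.* The statement is homogeneous in $\psi$, so rescale $\psi$ to make $f_x=1$. The semigroup $\psi^{-1}e^{-tK}\psi$ is Markov and reversible for the measure $\psi^2$. Its Dirichlet form is $\mathcal E(F)=\langle F\psi,KF\psi\rangle$.

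Let $F_t=e^{-tK}\xi/\psi$ and $S(t)=\sum\psi^2F_t\ln F_t$. Then $S(0)\le\|\xi\|^2\le C$ and $-S'\ge4\mathcal E(\sqrt{F_t})$. Use the inequality $F\ln F\ge-WF-e^{-W}$ under each measure $\pi_y\psi^2$, with $W=3\theta|y-x|$:

$$S(t)\ge-3\theta\sum_y|y-x|\,\langle\pi_y\psi,e^{-tK}\xi\rangle-\sum_ye^{-3\theta|y-x|}f_y^2.$$

The overlaps sum to at most one, and each is at most $f_yG_{t+T}(x,y)$. By (14) and (20), $S(t)\ge-C\theta(t+T+1)-C'_\theta$. The map $F\mapsto\mathcal E(\sqrt F)$ is convex, so for $F=A_\tau\xi/\psi$,

$$\mathcal E(\sqrt F)\le C\theta+C_{\theta,T}/\tau. \tag{22}$$

Fix a small $\delta<\delta_0/3$. Let $\alpha_y^-\le\alpha_y^+$ be the lower and upper $\delta$-quantiles of $\sqrt F$ under $p_y$. By (18), $\pi_y\psi\ge\kappa f_yb_y\Omega$ outside a set of $p_y$-measure $\delta/2$. Insert $\sum_{y,z}\pi_y(\eta)\pi_z(\eta')=1$ into

$$s\,\mathcal E(\sqrt F)\ge\frac12\sum_{\eta,\eta'}\psi(\eta)\,e^{-sK}(\eta,\eta')\,\psi(\eta')\big(\sqrt{F(\eta)}-\sqrt{F(\eta')}\big)^2.$$

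Keep only $|y-z|\le1$, $\sqrt{F(\eta)}\ge\alpha_y^+$ and $\sqrt{F(\eta')}\le\alpha_z^-$. Lemma 1 then gives

$$\sum_{|y-z|\le1}f_y^2\,(\alpha_y^+-\alpha_z^-)_+^2\le C_\delta\,\mathcal E(\sqrt F). \tag{23}$$

This controls all differences between quantiles at equal or neighboring sites. Moreover (17) gives $h_y\ge\frac12(\alpha_y^-)^2$, so $\sum_yf_y^2(\alpha_y^-)^2\le C$ by (19).

Consider

$$\sum_{|y-z|\le1}f_y\big\langle b_y\Omega,\;|A_\tau\xi-(\alpha_z^-)^2\psi|\big\rangle. \tag{24}$$

The region $\alpha_y^-\le\sqrt F\le\alpha_y^+$ contributes at most $C_\delta(\mathcal E^{1/2}+\mathcal E)$, by (23) and Cauchy–Schwarz. Its complement has $p_y$-measure at most $2\delta$. It contributes at most $C\delta^{1/4}$, by (12), (17) and (19).

Choosing $\delta$, then $\theta$, then $\tau$ makes (24) arbitrarily small. Its terms dominate $f_y^2|h_y-(\alpha_z^-)^2|$, which gives the first bound in (21). The second follows from $\langle\psi,\xi\rangle=\sum_y\langle\pi_y\psi,A_\tau\xi\rangle$ and $\pi_y\psi\le f_yb_y\Omega$. ∎

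### 5.3. Restoration of periodicity

*Every sequence is subexponential.* The clean sequence $u_j=0$ is subexponential, so Lemma 2 applies to it with $\xi=b_y\Omega$. By (19) and (21), for large $\tau$ the clean kernel $z\mapsto\bar G_\tau(y,y+z)$, $z\in\Gamma$, has mass at least $c$. Its $\ell^1$ change under any fixed translation in $\Gamma$ tends to zero with $\tau$. Its mass in any fixed slab therefore tends to zero. It is also even in $z$, by symmetry and periodicity.

Given $\theta$, one can thus fix $\tau$ and $\rho$ so that, for large $j$,

$$\sum_{z\in\Gamma,\,|z|\le\rho}\bar G_\tau(y,y+z)\,e^{-\theta\hat e\cdot z}\ge3C_1$$

for all $y$ and all unit vectors $\hat e$. By (15) this may be arranged for $u_j$ as well.

Let $B(y)=e^{-\theta\,\mathrm{dist}(y,x)}$, with Euclidean distance on the torus. Then $\bar G_\tau B\ge2C_1B$ outside a ball of fixed radius about $x$. At a minimum of $f/B$ outside this ball one would have $\bar G_\tau f\ge2C_1f$, contrary to (19). The minimum thus lies inside the ball. So $f_y\ge c_\theta e^{-\theta|x-y|}f_x$, which is (20).

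*Limits of $f$ are periodic.* Choose sites $x_j$, translate by $\Gamma$ so that $x_j=x$ along a subsequence, and normalize $f_x=1$. Pass to a further subsequence along which $f$, $\nu$ and $G_t$ converge pointwise on $\mathbb Z^d$. By (15) the limiting $G_t$ is the clean one, and is $\Gamma$-invariant. By (14), the bounds (21) pass to the limit for the profiles

$$h_y^z=\bar G_\tau(z,y)/f_y,$$

which belong to $\xi=b_z\Omega$.

Fix $e\in\Gamma$ and put $R_y=f_{y+e}/f_y$, which is bounded above and below. Invariance gives $h^{x+e}_{y+e}=h^x_y/R_y$. Both $h^x$ and $h^{x+e}$ vary slowly by (21). Hence for each fixed $k$,

$$\sum_yf_y^2h_y^x\,|R_{y+k}/R_y-1|\to0\qquad(\tau\to\infty).$$

The measure $f_y^2h^x_y$ has bounded mass. For fixed $n$, outside a set of vanishing mass, $R_y^n=(1+o(1))f_{y+ne}/f_y$. Equation (20) then gives

$$|\ln R_y|\le\theta|e|+n^{-1}\ln C_\theta+o(1).$$

Since $\theta$ and $n$ are arbitrary, $R_y\to1$ in this measure. Thus $\sum_yf_y^2|h^{x+e}_y-h^x_y|\to0$, and the second bound in (21) gives $f_{x+e}=f_x$. The same argument works at every base point.

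*The limit is the clean one.* With a window of length $S$ define

$$w_y=\sum_zh_y^z=(\bar G_S1)_y/f_y.$$

This function is periodic and lies in $[c,C]$. Periodicity allows the sum over $z$ in $|w_y-w_{y'}|$ to be exchanged for a sum over $y$. Equation (21) then gives $w_y=w_x+O(\epsilon_S)$. Consequently

$$f_y/f_x=\lim_{S\to\infty}(\bar G_S1)_y/(\bar G_S1)_x.$$

The right side is the same for the clean sequence. Since the $x_j$ were arbitrary,

$$\max_{|x-y|=1}\big|f_y/f_x-f^0_y/f^0_x\big|\to0. \tag{25}$$

*A finite-time substitute for $\psi$.* Let $\phi=A_\tau\Phi[1]$, and take $\xi$ and $h$ as in Lemma 2. Use $f_z=\sum_yh^z_y\nu_y+O(\epsilon_S)$, with window $S$, and then replace $h_z$ by $h_y$ using (21):

$$\langle\xi,\phi\rangle=\sum_zh_zf_z\simeq\sum_{y,z}h_zh_y^z\nu_y\simeq\sum_yh_y\nu_yw_y\simeq w_x\langle\xi,\psi\rangle.$$

As $j\to\infty$ the total error is at most $C\epsilon_S+C_S\epsilon_\tau$, uniformly in $\xi$. Choose for $\xi$ the restriction of $e^{-TK}b_x\Omega$ to the set where $\phi-w_x\psi$ is positive, and then to the set where it is negative. This gives

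$$\limsup_j\big\langle e^{-TK}b_x\Omega,\;|\phi-w_x\psi|\big\rangle\le C\epsilon_S+C_S\epsilon_\tau. \tag{26}$$

### 5.4. The direction of the open curve

Return to (10). Let $\sigma_T=+1$ if the curve attached to $a_x(0)$ first leaves the slab $|t|<T$ through the bottom, and $\sigma_T=-1$ if through the top.

Inside the slab each replica has boundary vector $\Omega$ on one face and an $(N\pm1)$-particle vector on the other. Write $\mathbb E_\psi$ or $\mathbb E_\phi$ according to that vector. The vector $\phi$ is produced by sources on all sites, at times with $T+\tau\le|t|\le T+2\tau$.

Under $\mathbb E_\phi$ the red occupations on this face have a law proportional to $\phi\,e^{-TK}b_x\Omega$. The blue law is the same with $y$ in place of $x$. Given these occupations, the interior law does not depend on $\phi$. Equation (26), applied at $x$ and at $y$, therefore gives

$$\lim_{\tau\to\infty}\limsup_j|\mathbb E_\phi\sigma_T-\mathbb E_\psi\sigma_T|=0. \tag{27}$$

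It remains to show that the curve rarely turns back. Evaluate propagators at $\mu=\mu_\pm$, which only multiplies all weights by a common factor. Then $g\le C$ everywhere. For propagation against the direction from $P$ to $Q$, the first bound in (14) still holds.

Take point sources at sites $z,z'$, at times of magnitude between $T'$ and $2T'$. Suppose the curve attached to $a_x(0)$ reaches both times $\pm T'$. Undo the switch of Sec. 4.2(b). The open curve then contains a piece running backward between the link and one of these two times.

Switch that piece, sum over its other end, and bound the red average by (8). The weight is at most $Ce^{-mT'}$. It is also at most the total weight, so it is bounded by

$$C\min\{e^{-mT'},\;e^{CT'-m|z-x|-m|z'-x|}\}. \tag{28}$$

Fix $\theta_0$ so small that the sum of (28) against $e^{\theta_0(|z-x|+|z'-x|)}$ is at most $Ce^{-cT'}$.

For $T'\le T''\le2T'$, the event $\sigma_{T'}\ne\sigma_{T''}$ is determined inside the slab $|t|<T''$. Its weight can only increase when the boundary vectors are replaced by the bounds (12).

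For $\psi$ the coefficients in these bounds are $f_z\le Ce^{\theta_0|z-x|}f_x$, and the normalization is $f_xf_y$. For $\phi$ the coefficients and normalizations are averages of $G_s1$. For large $j$ these lie in $[c,C]$, by (14), (15) and the clean case of (19). In both cases the event has probability at most $Ce^{-cT'}$.

Sum over dyadic scales. For $\phi$, the last step, from $\sigma_{T+\tau}$ to $\sigma$, is covered directly by (28). For $\psi$, the first bound in (28) also holds for arbitrarily remote sources, so at fixed $L$ equation (10) gives $r_{xy}=\lim_{T'\to\infty}\mathbb E_\psi\sigma_{T'}$. Thus

$$|r_{xy}-\mathbb E_\psi\sigma_T|+|\mathbb E_\phi\sigma-\mathbb E_\phi\sigma_T|\le Ce^{-cT}. \tag{29}$$

By Sec. 4.2(b), $\pm\mathbb E_\phi\sigma$ is a truncated four-point function divided by two propagators, each summed over sources at bounded times. The spatial sums converge uniformly by (9) and (14), and the denominator is bounded below. By (15), $\mathbb E_\phi\sigma$ differs from its clean value by $o(1)$ as $j\to\infty$.

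Apply (27) and (29) to both $u_j$ and $0$, letting $j$, $\tau$ and $T$ tend to infinity in that order. This gives $r_{xy}(u_j)-r_{xy}(0)\to0$, uniformly in the link.

Finally, assumption (16) can be removed. Suppose it failed for a sequence with $\|u_j\|\to0$. Then $L_j\to\infty$, by continuity at fixed $L$. Replace $u_j$ by $s_ju_j$, where $s_j\le1$ is the first value at which equality occurs somewhere in (16). The new sequence obeys (16) and contradicts (25).

So (16) holds for all small $\|u\|$. Bounded sizes are covered by continuity, and Theorem 1 follows. ∎

## 6. Droplets and the MI–BG boundary

### 6.1. The optimal droplet

On a uniform lattice, (4) and (13) give $q_{xx}(0)=L^{-d}$ and $(f_x^0)^2\le CL^{-d}$. Thus $r_{xx}(0)\ge1/C$. Theorem 1 gives $q_{xx}(u)>0$ for $\|u\|\le\Delta_0$, which is the claimed monotonicity. A constant potential shifts $\mu_\pm$ by that constant, so (5) follows.

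In Theorem 3, likewise, $|r_{xy}(0)|\ge c$ on the random entries. Each derivative in (4) keeps its sign throughout the cube of allowed perturbations, so $u^*$ is optimal.

For periodic $u$, Theorem 1 gives $f=\lambda f^0(1+o(1))$ for some $\lambda$. The sum rule $\sum_xr_{xx}f_x^2=1$ forces $\lambda=1+o(1)$. Integrating (4) gives (7).

It remains to show that a random sample attains the optimum. Write $\varepsilon(u)=|\mu_\pm(u)-\mu|$. For the periodic pattern $u^*$, the bound $f\le G_tf$ gives $\sum_yG_t(x,y)\ge c$. By (14), for large $t$ half of this sum comes from $|y-x|\le Ct$. Since $G_t(x,y)\le C\sqrt{G_t(x,x)}$, one has $G_t(x,x)\ge ct^{-2d}$.

Suppose $u$ is within $\delta$ of $u^*$ on a ball of radius $R$ about $x$. Applying (15) to the on-site propagator gives

$$Ce^{-\varepsilon(u)t}\ge ct^{-2d}e^{-\varepsilon(u^*)t}-C(\delta+e^{-mR/2}).$$

At fixed $t$, choose $\delta$ and $R$ so that the error term is less than half the first term. Almost surely every sufficiently large sample contains such a ball. Hence

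$$0\le\varepsilon(u)-\varepsilon(u^*)\le C\,\frac{\ln t}{t}$$

for all large $L$. Letting $t\to\infty$ proves (6) and completes Theorem 2.

### 6.2. A superlattice that violates the uniform shift

Tile the square lattice by five-site crosses, centered on the lattice $\Gamma$ generated by $(2,1)$ and $(-1,2)$. Give the centers energy $v$ near zero, and the arms energy $V/4$. Let the hopping be $J$ within a cross and $J'$ between crosses. Take one boson per cross.

First set $J'=0$, take $J\ll V$, and write $W=V/4-v$. A single cross has $E_1=v-4J^2/W+O(J^3)$. With two bosons, one sits at the center and the other is spread symmetrically over the arms. The virtual states have two different arms occupied, one arm doubly occupied, or the center doubly occupied. These give

$$E_2=v+\frac V4-J^2\Big[\frac6W+\frac2{V+W}+\frac8{V-W}\Big]+O(J^3).$$

Therefore

$$\frac{\partial\mu_+}{\partial v}=-J^2\Big[\frac2{W^2}+\frac2{(V+W)^2}-\frac8{(V-W)^2}\Big]+O(J^3). \tag{30}$$

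At $v=0$ the bracket equals $(32+\frac{32}{25}-\frac{128}9)/V^2>0$. Raising the center energy *lowers* the cost of adding a particle. The added boson enhances virtual hopping out of the center, and so reduces the density there.

Fix a small $J$ and a short interval of $v$ on which (30) is negative and the gap is open. The bound $|d\mu_\pm|\le C|dJ'|$ of Sec. 4.3 is uniform in $L$ and holds down to $J'=0$. For a fixed small $J'>0$, then, (3) holds on this interval, and $\mu_+$ drops across it by an amount bounded below uniformly in $L$.

For each $L$ there is thus a value $v_L$ with $\partial\mu_+/\partial v\le-c$. By (13), $r_{xx}\le-c'$ at the centers. Take a subsequence of sizes with $v_L\to v_*$, and use $v_*$ as the background. By Theorem 1, $r_{xx}\le-c'/2$ at the centers for large $L$.

Since $\sum f_x^2\ge\sum q_{xx}=1$ and the $f_x$ are comparable, $L^2q_{xx}\le-c$ at the centers. The four arms are equivalent under rotation, so (4) gives $L^2q_{xx}\ge c$ on them. Hence $\sum_x|q_{xx}|\ge1+c$. The optimal droplet has energy $+\Delta$ on the centers and $-\Delta$ on the arms. This completes Theorem 3. ∎

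## 7. Summary and conclusions

The rare region formula (1) has been proved at every nonzero hopping inside a clean Mott lobe, in every dimension, for a nonzero range of disorder strengths. The same method determines the boundary for weak hopping disorder and for periodic backgrounds whose clean responses do not vanish. There the optimal droplet follows the signs of those responses, and (1) can fail already at first order in $\Delta$.

The result falls short of the full conjecture in one respect. The threshold $\Delta_0(J)$ comes from a compactness argument and is not explicit. It has not been shown to reach half the clean gap, where the two shifted boundaries would meet. Whether (1) holds on the uniform lattice all the way to that corner remains open.
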